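\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Destruction of transport barriers in geophysical jets
by arbitrarily weak Rossby waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest disturbance able to carry fluid across a zonal jet is
sought in the fully nonlinear equation of potential vorticity
conservation on the $\beta$ plane. We construct exact smooth solutions in
which a free Rossby wave train of arbitrarily small amplitude
$\varepsilon$ holds a fluid parcel in resonance and moves it across a
strip of fixed width, containing the jet axis, in a time of order
$1/\varepsilon$. The zonal length of the flow is of the same order. The
main result is that a stable symmetric jet in a wide channel loses its
central barrier at arbitrarily small amplitudes if and only if its
potential vorticity is uniform near the axis. In a potential vorticity
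staircase the whole westward jet is crossed. For a class of eastward jets,
including Bickley jets, the critical vorticity amplitude over all
disturbances is positive and is found exactly.
\end{abstract}
\maketitle

Zonal jets in the ocean and the atmosphere border water and air masses of
different composition. Exchange between these masses depends on whether
fluid particles can get across the jet. In a two-dimensional
incompressible flow with a stream function $\Psi$, the trajectories obey
the Hamiltonian equations
\begin{equation}
\frac{dx}{dt}=-\frac{\partial\Psi}{\partial y},\qquad
\frac{dy}{dt}=\frac{\partial\Psi}{\partial x},
\label{adv}
\end{equation}
and may be chaotic even in a simple velocity field \cite{Aref,PK06}.

The core of a jet resists transport. This has been observed in rotating
tanks \cite{SMS89,SHS93} and studied in a linear dynamical model, the
Bickley jet with two Rossby waves \cite{DM93,Rypina}. The
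Kolmogorov--Arnold--Moser (KAM) theory explains why invariant curves
survive in the core when the waves are weak and multiperiodic
\cite{Rypina}, and meandering invariant tori have recently been
constructed in that model \cite{KN26}. Uleysky, Budyansky, and Prants
\cite{UBP10} found numerically that certain resonances break the central
barrier at moderate wave amplitudes, about $0.24$ and $0.1$ in their main
example. Their flow conserves the potential vorticity (PV) only to first
order in these amplitudes. In nonlinear dynamics the barrier is usually
attributed to a PV gradient \cite{JM87,DMc08}, and large meanders have
been seen to breach it \cite{YPJ02}. Beron-Vera \emph{et al.} \cite{BV08}
found barriers also in the westward jets of a PV staircase, where the
gradient vanishes, and explained them by KAM stability. In their
simulations, made with a finite deformation radius, these barriers broke
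when the PV contours were displaced by about one eighth of the distance
between the eastward jets. To our knowledge, all the thresholds reported
for free Rossby waves are finite.

The aim of this paper is to show that the threshold can be zero, with PV
conserved exactly, and to find out for which jets it is so. We replace the
fixed resonances of Ref.~\cite{UBP10} by a resonance that moves across the
jet. Convection of trapped particles by a wave of varying frequency is
known in plasma physics as bucket transport or autoresonance
\cite{Hsu94,Friedland04}. Two difficulties are specific to our problem. The
wave must be a free solution of the nonlinear equation, and the trapped
particles must pass through the axis, where the shear that keeps them
trapped changes sign. The method consists of a ray construction of the wave
train \cite{Whitham}, a proof that an exact solution stays close to it, and
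an estimate of the particle motion. The second step follows the scheme of
high-order approximation used by Grenier \cite{Grenier}. It employs the
finite-amplitude pseudomomentum \cite{Arnold,MS87} as a relative entropy in
the sense of Dafermos \cite{Dafermos}.

We consider a channel $|y|\le W$, periodic in the zonal coordinate $x$, in
which
\begin{equation}
(\partial_t+\vec v\cdot\nabla)\Pi=0,\qquad
\Pi=\nabla^2\Psi+\beta y,\quad \beta>0,
\label{pv}
\end{equation}
where $\vec v$ is the velocity (\ref{adv}). Let $\Psi=\Psi_0(y)+\psi$, with
$\psi=0$ on the walls. The jet profile $u_0=-\Psi_0'$ is smooth and even.
Its PV and the vorticity of the disturbance are
\begin{equation}
Q(y)=\beta y-u_0'(y),\qquad \zeta=\nabla^2\psi=\Pi-Q(y).
\end{equation}
Smooth initial data give a unique smooth solution for all times. This is
the classical theorem for the two-dimensional Euler equation
\cite{Yudovich,Kato}, whose proof is not affected by the term $\beta y$. A
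Galilean transformation in $x$ does not change $\zeta$ or the meridional
motion, so we may take $u_0(0)=0$ when convenient.

We define the \emph{critical amplitude} $A_c(\ell)$ as the infimum of
$\sup|\zeta|$ over all smooth solutions, with any zonal period, in which a
particle passes from $y=-\ell$ to $y=\ell$. The supremum is taken over the
channel and over the time up to the end of the passage. The particle keeps
its $\Pi$, so the values of $\zeta$ at its two end positions differ by
$2Q(\ell)$. Hence
\begin{equation}
A_c(\ell)\ge |Q(\ell)|.
\label{lower}
\end{equation}
This is the usual PV barrier argument. The question is whether anything
else obstructs transport.

Let $\Sigma$ be the support of $Q'$. Our first assumption on the jet is:

(i) $Q'\ge0$ everywhere; $Q=0$ for $|y|\le\ell$, so that $u_0=\beta y^2/2$
there; and on $\Sigma$ the velocity $u_0$ takes no value from the interval
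$0\le c\le\beta\ell^2/2$.

For phase velocities $c$ in this interval, the Rayleigh--Kuo problem
\cite{Kuo}
\begin{equation}
\Phi''+\frac{Q'}{u_0-c}\,\Phi=k^2\Phi,\qquad \Phi(\pm W)=0,
\label{rk}
\end{equation}
is regular, because its critical layers lie where $Q'=0$. Its largest
eigenvalue $k^2(c)$ is simple and smooth in $c$. The eigenfunction is even
and positive, and we normalize it so that $\Phi=\cosh ky$ for
$|y|\le\ell$. With $Z=\Phi/(u_0-c)$ one has
$d(k^2)/dc=\int Q'Z^2dy/\int\Phi^2dy$. We assume next that the wave
propagates:

(ii) $k^2(0)>0$.

Then $k>0$ increases with $c$, and the group velocity $c_g=d(kc)/dk$
satisfies
\begin{equation}
c_g-c=k\frac{dc}{dk}=\frac{2k^2\int\Phi^2dy}{\int Q'Z^2dy}>0.
\label{cg}
\end{equation}
The last assumption will prevent the wave train from focusing:

(iii) the total variation of $w=\ln(k^2dc/dk)$ over
$0\le c\le\beta\ell^2/2$ is less than $1/2$.

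We prove the following statement and then verify its assumptions for
several classes of jets. Constants denoted by $C$, and those implied by
$O(\cdot)$, do not depend on $\varepsilon$.

\medskip\noindent
\textbf{(A)} \emph{Let (i)--(iii) hold. There is a number $\Lambda$ such
that, for every sufficiently small $\varepsilon>0$, Eq.~(\ref{pv}) has a
smooth solution of zonal period $\Lambda/\varepsilon$ with
\begin{equation}
|\nabla\psi|+|\zeta|\le C\varepsilon
\quad\text{for}\quad 0\le t\le1/\varepsilon,
\label{small}
\end{equation}
in which a fluid parcel of area at least $\varepsilon^{3/2}/C$ is carried
during this time from the region $y<-\ell$ to the region $y>\ell$. The
root-mean-square value of $\zeta$ is at most $C\varepsilon$ for all times.
In particular, $A_c(\ell)=0$.}
\medskip

Thus no material curve encircling the channel can stay in the strip
$|y|\le\ell$, however it meanders. The order of the crossing time is the
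best possible, since the meridional velocity is $O(\varepsilon)$.

We begin with the rays. Conditions (i)--(iii) remain true if $\ell$ is
replaced by a slightly larger number $\ell_2$. Fix $\ell_1$ with
$\ell<\ell_1<\ell_2$, and introduce the slow variables $X=\varepsilon x$
and $\tau=\varepsilon t$. To each latitude $s$, $|s|\le\ell_2$, we assign
the resonant wave, for which $c=\beta s^2/2$. Then $k$, $c_g$, and $w$ are
smooth functions of $s$, and the total variation of $w(s)$ is less than
$1$. Therefore there is a smooth function $T(s)$ with
\begin{equation}
0<T<1,\qquad T'>|w'|.
\label{T}
\end{equation}
The parcel is to visit the latitude $s$ at the moment $\tau=T(s)$. Let
$y_0(\tau)$ be the function inverse to $T$, and let $X_0(\tau)$ solve
$\dot X_0=\beta y_0^2/2$, where the dot means $d/d\tau$. Through each point
of the path $X=X_0(\tau)$ we draw the ray
\begin{equation}
X=X_0(T(s))+c_g(s)[\tau-T(s)],\quad 0\le\tau\le1.
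\label{ray}
\end{equation}
From $e^w=k(c_g-c)$ and (\ref{cg}) we get $c_g'=(c_g-c)w'$. Consequently,
\begin{equation}
\frac{\partial X}{\partial s}=(c_g-c)\,[\,w'(\tau-T)-T'\,]<0
\label{jac}
\end{equation}
by (\ref{T}). The rays do not cross. They fill a tube in which $s$, $k$,
and $c$ are smooth functions of $(X,\tau)$. We take $\Lambda$ larger than
the zonal extent of the tube. The phase $S=e^{w(s)}[\tau-T(s)]$ vanishes on
the path, and differentiation with the use of (\ref{jac}) gives $S_X=k$ and
$S_\tau=-kc$.

Next we build an approximate solution on these rays. Write $\Pi=Q(Y)$,
where $Y=y-\eta$ is a label carried by the fluid. Equation (\ref{pv})
follows from
\begin{gather}
\eta_t+u_0\eta_x-\psi_x+\psi_x\eta_y-\psi_y\eta_x=0,
\label{eta}\\
\nabla^2\psi=Q(y-\eta)-Q(y).
\label{psi}
\end{gather}
In a power expansion of (\ref{psi}), $\eta$ is needed only on $\Sigma$.
Choose $\sigma>0$ so small that $u_0\ne c$, for all the values of $c$ in
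use, on the set $\mathcal N$ of latitudes within a distance $3\sigma$ of
$\Sigma$. We seek the real function
\begin{equation}
\psi_a=\sum_{n=1}^{7}\varepsilon^n\sum_{|m|\le n}
\psi_{nm}(X,y,\tau)\,e^{imS/\varepsilon}
\label{wkb}
\end{equation}
in the whole channel, with $\psi_{nm}=0$ on the walls, and a similar sum
$\eta_a$ for $y\in\mathcal N$. Collecting the terms of order $n$ with
$m\ne0$, we have
\begin{equation}
\begin{gathered}
imk[(u_0-c)\eta_{nm}-\psi_{nm}]=f_{nm},\\
\partial_y^2\psi_{nm}-m^2k^2\psi_{nm}+Q'\eta_{nm}=g_{nm},
\end{gathered}
\label{hier}
\end{equation}
where $f_{nm}$ and $g_{nm}$ contain only terms of lower orders and vanish
for $n=1$. For $|m|\ge2$ this system has a unique smooth solution, because
$m^2k^2$ exceeds the largest eigenvalue of (\ref{rk}).

For $m=1$ the system is solvable if
$\int(ik\Phi g_{n1}-Q'Zf_{n1})\,dy=0$. The solution is then a particular
one plus $(\psi_{n1},\eta_{n1})=a_n(X,\tau)(\Phi,Z)$ with a free amplitude
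$a_n$. The derivatives of $a_n$ enter $f_{n+1,1}$ as
$-Z\partial_\tau a_n-cZ\partial_Xa_n$, and they enter $g_{n+1,1}$ as
$-2ik\Phi\,\partial_Xa_n$. By (\ref{cg}), the solvability condition at the
order $n+1$ is
\begin{equation}
(\partial_\tau+c_g\partial_X)a_n+\gamma a_n=b_n,
\label{amp}
\end{equation}
with a smooth coefficient $\gamma(X,\tau)$ and $b_1=0$. Products of the
$a_n$ term with the first-order wave have $m=0,\pm2$ and do not contribute.
The source $b_n$ involves the lower orders and the remaining terms of
order $n$, including the mean terms.

These mean terms obey
\begin{equation}
\begin{gathered}
\partial_\tau\eta_{n0}+\partial_X(u_0\eta_{n0}-\psi_{n0})=F_n,\\
\partial_y^2\psi_{n0}+Q'\eta_{n0}=g_{n0},
\end{gathered}
\label{mean}
\end{equation}
which come from (\ref{eta}) at the order $n+1$ and from (\ref{psi}) at the
order $n$. The source $F_n$ does not depend on $a_n$. Indeed, the leading
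phase average of the quadratic term in (\ref{eta}) is
$\partial_y\langle\psi_x\eta\rangle$. It vanishes for a wave $a(\Phi,Z)$
with any complex $a$, since $\Phi$ and $Z$ are real. In particular,
$F_1=g_{10}=0$. We solve (\ref{mean}) with $\eta_{n0}=0$ at $\tau=0$, so
that $\eta_{10}=\psi_{10}=0$.

To see that the solution is smooth, let $G$ be the inverse of
$-\partial_y^2$ with zero boundary values. The Fourier coefficient of
$\eta_{n0}$ with the wave number $\kappa$ in $X$ satisfies
\begin{equation}
\partial_\tau\hat\eta+i\kappa(u_0-GQ')\hat\eta=\hat F_n-i\kappa G\hat g_{n0}.
\end{equation}
The bounded operator $u_0-GQ'$ is symmetric with the weight $Q'\ge0$.
Therefore $(\int Q'|\hat\eta|^2dy)^{1/2}$ is bounded by the time integral
of the same norm of the right-hand side, uniformly in $\kappa$. This bounds
$GQ'\hat\eta$. Integrating the equation at fixed $y$ with the factor
$e^{i\kappa u_0\tau}$ and differentiating repeatedly, we bound each
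derivative of $\hat\eta$ by a power of $1+|\kappa|$ times norms of the
smooth sources. The Fourier series thus converges with all its derivatives.

The coefficients are now found one order after another. Equation
(\ref{amp}) is an ordinary differential equation along the rays, so
\emph{the values of each $a_n$ on the path can be prescribed at will}. We
prescribe them for $|s|\le\ell_1$ and cut them off smoothly inside
$|s|<\ell_2$. Every source with $m\ne0$ contains a factor with $m\ne0$, so
all the oscillating terms are supported inside the tube. If $\mathcal N$
reaches a wall, then $\eta_{nm}=0$ there by induction. The sums $\psi_a$
and $\eta_a$ satisfy (\ref{eta}) on $\mathcal N$ and (\ref{psi}) everywhere
with errors $O(\varepsilon^8)$.

The freedom in $a_1$ and $a_2$ is used to trap the parcel. Its reference
position is $x_0=X_0(\tau)/\varepsilon+x_1(\tau)$, $y=y_0(\tau)$, where
$\dot x_1=-ky_0\tanh ky_0$ and $k=k(y_0)$. At this point
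$S/\varepsilon=kx_1+O(\varepsilon)$. On the path we put
\begin{equation}
2a_1e^{ikx_1}\cosh ky_0=y_0-i\dot y_0/k.
\label{a1}
\end{equation}
Near the reference point, with $\xi=x-x_0$, the leading part of the wave is
then
\begin{equation}
\varepsilon\Bigl(y_0\cos k\xi+\frac{\dot y_0}{k}\sin k\xi\Bigr)
\frac{\cosh ky}{\cosh ky_0}.
\label{local}
\end{equation}
The $\varepsilon^2$ term of $\partial_x\psi_a$ at the reference point is
$2\operatorname{Re}(ika_2e^{ikx_1})\cosh ky_0$ plus a smooth function of
$\tau$ determined by $a_1$. We choose $a_2$ to cancel it and set the other
$a_n$ to zero on the path. At the reference point we obtain
\begin{equation}
\begin{aligned}
u_0-\partial_y\psi_a&=dx_0/dt+O(\varepsilon^2),\\
\partial_x\psi_a&=dy_0/dt+O(\varepsilon^3),\\
\partial_x^2\psi_a&=-\varepsilon k^2y_0+O(\varepsilon^2).
\end{aligned}
\label{ref}
\end{equation}
The last relation is the essential one. It makes the restoring action of
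the wave change sign together with the shear $u_0'=\beta y_0$.

Let us show that an exact solution stays close to $\psi_a$. Take a smooth
function $\chi(y)$ that is supported in $\mathcal N$ and equals $1$ within
a distance $2\sigma$ of $\Sigma$. Put $Y_a=y-\chi\eta_a$, and let
$\vec v_a$ be the velocity given by $\Psi_0+\psi_a$. The residuals are
\begin{equation}
\begin{aligned}
R&=(\partial_t+\vec v_a\cdot\nabla)Y_a,\\
r&=\nabla^2\psi_a-Q(Y_a)+Q(y).
\end{aligned}
\end{equation}
We have $r=O(\varepsilon^8)$ everywhere and $R=O(\varepsilon^8)$ where
$\chi=1$. Elsewhere, and in particular in the critical layers, we have only
$R=O(\varepsilon)$.

Let $\psi$ be the exact solution with $\Pi=Q(Y_a)$ at $t=0$. Let $Y$ be the
label carried by its velocity $\vec v$, with $Y=Y_a$ at $t=0$. Then
$\Pi=Q(Y)$ at all times. Denote $\delta=Q(Y)-Q(Y_a)$ and
$\varphi=\psi-\psi_a$, so that $\nabla^2\varphi=\delta-r$. We measure the
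error by
\begin{equation}
E=\iint B\,dx\,dy,\qquad B=\int_{Y_a}^{Y}(y'-Y_a)\,Q'(y')\,dy'.
\label{E}
\end{equation}
Since $0\le Q'\le K$ for some $K$, we have
$|Q(y')-Q(Y_a)|\le K|y'-Y_a|$, and hence
\begin{equation}
B\ge\frac{\delta^2}{2K},\qquad
B\ge\operatorname{dist}(Y_a,\Sigma)\,|\delta|.
\label{B}
\end{equation}
As $Y$ is conserved along the exact flow and
$\partial B/\partial Y_a=-\delta$,
\begin{equation}
\frac{dE}{dt}=-\iint\delta\,
[\,R+(\vec v-\vec v_a)\cdot\nabla Y_a\,]\,dx\,dy.
\label{dE}
\end{equation}

Write $\|\cdot\|$ for the $L^2$ norm over the channel, whose area is
$O(1/\varepsilon)$. The part of the term $\delta R$ coming from $\chi=1$ is
at most $\varepsilon\|\delta\|^2+C\varepsilon^{14}$. Where $\chi\ne1$ we
have $\operatorname{dist}(Y_a,\Sigma)\ge\sigma$. By the second inequality
(\ref{B}), that part is at most $C\varepsilon E/\sigma$. This is why no
approximation of the label in the critical layers is required. In the other
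term of (\ref{dE}), $\nabla Y_a=(0,1)+O(\varepsilon)$. Its leading part is
\begin{equation}
\iint\delta\,\varphi_x\,dx\,dy=\iint r\,\varphi_x\,dx\,dy,
\end{equation}
because $\iint\varphi_x\nabla^2\varphi\,dx\,dy=0$. The Poincar\'e
inequality across the channel gives
$\|\nabla\varphi\|\le C(\|\delta\|+\|r\|)$, and
$\|r\|\le C\varepsilon^{15/2}$. So this term is at most
$C\varepsilon\|\delta\|^2+C\varepsilon^{14}$. Altogether,
\begin{equation}
dE/dt\le C\varepsilon E+C\varepsilon^{14},\qquad E(0)=0.
\end{equation}
It follows that $E\le C\varepsilon^{13}$ and
$\|\nabla^2\varphi\|\le C\varepsilon^{13/2}$ for $t\le1/\varepsilon$.

The function $\nabla^2\varphi$ is also uniformly bounded. The gradient of
the Green function of the channel has an inverse-distance singularity and
decays exponentially along $x$. It therefore belongs to $L^{4/3}$ uniformly
in the period, and H\"older's inequality yields
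\begin{equation}
|\nabla\varphi|\le C\|\nabla^2\varphi\|_{L^4}
\le C\|\nabla^2\varphi\|^{1/2}\le C\varepsilon^3.
\label{err}
\end{equation}
This proves the velocity bound in (\ref{small}).

To bound $\zeta$, note that $dY_a/dt=O(\varepsilon^3)$ along an exact
trajectory as long as $\chi=1$ on it, while $|Y_a-y|\le C\varepsilon$. A
particle that touches $\Sigma$ at some moment thus changes its latitude by
at most $C\varepsilon$ during the whole time $1/\varepsilon$. For such a
particle $|\zeta|\le K|Y-y|\le C\varepsilon$. A particle that never touches
$\Sigma$ stays in a band of constant $Q$ and keeps its initial
$\zeta=O(\varepsilon)$. Finally, apply (\ref{E})--(\ref{dE}) to the
undisturbed jet, with $Y_a=y$ and $R=r=0$. This functional is exactly
conserved and is initially $O(\varepsilon)$. Hence
$\|\zeta\|^2\le C\varepsilon$ for all times, which is the root-mean-square
bound in (A).

It remains to follow the particles. Put $x=x_0+\xi$ and
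$y=y_0+\sqrt\varepsilon\,z$ for $T(-\ell_1)\le\tau\le T(\ell_1)$. All the
spatial derivatives of $\psi_a$ are $O(\varepsilon)$. By (\ref{ref}) and
(\ref{err}), the exact advection equations take the form
\begin{equation}
\begin{aligned}
\frac{d\xi}{dt}&=\sqrt\varepsilon\,\beta y_0z
+O(\varepsilon\rho+\varepsilon\rho^2+\varepsilon^2),\\
\frac{dz}{dt}&=-\sqrt\varepsilon\,k^2y_0\xi
+O(\varepsilon\rho+\sqrt\varepsilon\,\rho^2+\varepsilon^{5/2}),
\end{aligned}
\label{osc}
\end{equation}
where $\rho^2=k^2\xi^2+\beta z^2\le1$. The leading terms describe a
rotation which slows down, stops on the axis, and resumes in the opposite
direction. They cancel in $d\rho^2/dt$ for either sign of $y_0$, so no
adiabatic approximation is involved. Since $dk/dt=O(\varepsilon)$,
\begin{equation}
d\rho/dt\le C(\varepsilon\rho+\sqrt\varepsilon\,\rho^2+\varepsilon^2).
\end{equation}
As long as $\rho\le\sqrt\varepsilon$, Gronwall's inequality gives
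$\rho\le C_1(\rho_{\rm in}+\varepsilon)$, where $\rho_{\rm in}$ is the
value at $\tau=T(-\ell_1)$. For small $\varepsilon$, all the particles with
$\rho_{\rm in}\le\sqrt\varepsilon/(2C_1)$ therefore keep
$\rho<\sqrt\varepsilon$ up to $\tau=T(\ell_1)$. They fill an ellipse of
area proportional to $\varepsilon^{3/2}$ in the $(x,y)$ plane, and they
follow $y_0$ within $O(\varepsilon)$ from $-\ell_1$ to $\ell_1$. Statement
(A) is proved.

Together with (\ref{lower}), it gives a criterion for the central barrier.

\medskip\noindent
\textbf{(B)} \emph{Let the jet satisfy the Rayleigh--Kuo stability
condition $Q'\ge0$, let $u_0$ be monotonic for $0\le y\le W$, and let
$\beta W^2\ge6|u_0(W)-u_0(0)|$. Then $A_c(\ell)=0$ for some $\ell>0$ if and
only if $Q$ is constant in a neighborhood of the axis.}
\medskip

If $Q$ is not constant near the axis, then $Q(\ell)>0$ for every $\ell>0$,
and (\ref{lower}) applies. If it is constant, then $u_0=\beta y^2/2$ near
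the axis, $u_0$ is nondecreasing in $|y|$, and (i) holds for small $\ell$.
Integration by parts gives
\begin{equation}
\int_{-W}^{W}Q'\cos^2\frac{\pi y}{2W}\,dy\ge\beta W-\frac{\pi u_0(W)}{W}.
\end{equation}
Using $\cos(\pi y/2W)$ as a trial function in (\ref{rk}), we find
\begin{equation}
k^2(0)W^2\ge\frac{\beta W^2}{u_0(W)}-\pi-\frac{\pi^2}{4}>0,
\end{equation}
which is (ii). Condition (iii) holds for small $\ell$ because $w$ is
smooth. This proves (B). The width of the crossed strip depends on the jet
but not on the amplitude.

The strip can be as wide as the jet itself. Let $Q=0$ for $|y|<L$ and
$Q=\pm\Delta$ for $L<\pm y<2L$, and denote $U=u_0(L)=\beta L^2/2$. We
measure $k$ in units of $1/L$ and put
\begin{equation}
p=\frac{\Delta L}{2(U-c)},\qquad p_0=\frac{\Delta}{\beta L},
\end{equation}
so that $c=U(1-p_0/p)$. At the step, Eq.~(\ref{rk}) requires $L\Phi'/\Phi$
to jump by $-2p$. Matching $\cosh(ky/L)$ to the exponentials in $L<y<2L$,
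we get the dispersion relation
\begin{equation}
k=p\,\frac{(1+q)(1-\mu q)}{1+\mu q^2},\qquad q=e^{-2k}.
\label{disp}
\end{equation}
Here $\mu=(I-k)/(I+k)$, with $I=-L\Phi'/\Phi$ taken at $y=2L$, and $\mu=1$
if there is a wall at $2L$.

It is enough to check (i)--(iii) for such sharp steps with $\ell<L$.
Smoothing a step with a narrow even kernel does not change $u_0$ away from
it. The quadratic form of (\ref{rk}) on $H_0^1$ is analytic in $c$ and
converges in norm as the kernel shrinks, uniformly in a complex
neighborhood of $0\le c\le\beta\ell^2/2$. The simple eigenvalue $k^2(c)$
then converges with all its derivatives, and the conditions persist.

The standard PV staircase \cite{DMc08,BV08}, with an infinite deformation
radius, has $\Delta=2\beta L$. Take $W=2L$, so that the channel contains
two eastward jets at $y=\pm L$ and a westward jet between them. Then
(\ref{disp}) becomes $k=p\tanh2k$, and
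\begin{equation}
\begin{gathered}
c=U\Bigl(1-\frac{2\tanh2k}{k}\Bigr),\\
k^2\frac{dc}{dk}=2U(\tanh2k-2k\operatorname{sech}^22k).
\end{gathered}
\label{stair}
\end{equation}
The interval $0\le c<U$ corresponds to wave numbers $k>3/2$. For these the
last bracket increases from above $0.96$ to $1$, so the variation of $w$ is
less than $0.05$. Thus \emph{for every $\ell<L$, a staircase with
sufficiently sharp smooth steps has $A_c(\ell)=0$}. The parcel travels
from the vicinity of one eastward jet to the vicinity of the other, while
the PV contours are displaced by only $O(\varepsilon)$.

We now turn to eastward jets, such as the one studied in
Ref.~\cite{UBP10}. For them $Q(\ell)\ge\beta\ell$, so the threshold cannot
be zero. Statement (A) allows us to compute it.

\medskip\noindent
\textbf{(C)} \emph{Let $W>2\ell$, and let $h=Q(\ell)\ge|Q(y)|$ for
$|y|\le\ell$. Suppose that on $[\ell,W]$ there is a continuous
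nondecreasing function $P(y)\ge\beta y$ with $|P-Q|\le h$, which equals a
constant $\Delta>4\beta\ell$ on $[\ell,2\ell]$. Then
\begin{equation}
A_c(\ell)=Q(\ell)=\beta\ell-u_0'(\ell).
\label{exact}
\end{equation}}

In view of (\ref{lower}), only the upper bound is needed. Take $L$ slightly
larger than $\ell$. Let $\tilde Q$ be an odd function that vanishes for
$|y|<L$, equals $\Delta$ on $(L,2L]$, and is smooth, nondecreasing, and
uniformly close to $P$ on $(L,W]$. Then $\sup|\tilde Q-Q|$ is as close to
$h$ as we please. This remains so when the step is smoothed, since
$\Delta\le2h$. Define $\tilde u$ by $\tilde u'=\beta y-\tilde Q$ and
$\tilde u(0)=0$. We have $\tilde u(2L)=2\beta L^2-\Delta L<-4U$. As
$P\ge\beta y$, a close enough approximation gives $\tilde u\le-4U$ on the
whole of $[2L,W]$. So the jet $\tilde u$ satisfies (i), and $p_0>4$.

To check (ii) and (iii), set $L=1$ and fix a real $p_1\ge p_0$. Let $p$ and
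$k$ be complex, with $|p-p_1|\le1$ and $|k-p|\le1/4$. Then
$|\arg k|<\pi/8$. For $y\ge2$ we also have $|\arg(c-\tilde u)|<\pi/8$,
because $U-\tilde u\ge5U$ and $|Up_0/p|\le4U/3$. The solution of (\ref{rk})
that vanishes at $y=W$ satisfies
\begin{equation}
-\Phi'\bar\Phi\big|_{y=2}=\int_2^W\!\Bigl(|\Phi'|^2+k^2|\Phi|^2+
\frac{\tilde Q'|\Phi|^2}{c-\tilde u}\Bigr)dy.
\end{equation}
After division by $k$, the right-hand side has a positive real part. Hence
$\operatorname{Re}(I/k)>0$, and $\mu$ is analytic with $|\mu|<1$. Since
$|q|\le e^{5/2-2p_1}<0.005$, the right-hand side of (\ref{disp}) differs
from $p$ by at most
\begin{equation}
\frac{2|pq|}{1-|q|}\le M(p_1)\equiv25(p_1+1)e^{-2p_1}<0.05.
\end{equation}
By Rouch\'e's theorem, (\ref{disp}) has a unique root $k=p+\lambda(p)$ in
the disk $|k-p|<1/4$. It is analytic in $p$, and $|\lambda|\le M(p_1)$. For
real $p$ the root is real and the mode has no interior zeros. It therefore
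gives the largest eigenvalue, and (ii) holds. At real $p$, Cauchy's
inequalities give $|\lambda'|\le M$ and $|\lambda''|\le2M$. From
\begin{equation}
w=\text{const}+2\ln(1+\lambda/p)-\ln(1+\lambda')
\end{equation}
we obtain $|dw/dp|\le3M$. The variation of $w$ is at most
$3\int_4^\infty M\,dp=\frac{825}{4}e^{-8}<0.07$, which is (iii).

By (A), the smoothed jet $\tilde u$ is crossed by a solution with
$|\Pi-\tilde Q|\le C\varepsilon$. A Galilean transformation makes its zonal
flux equal to that of the original jet. Regarded as a disturbance of that
jet, it has $|\zeta|\le\sup|\tilde Q-Q|+C\varepsilon$, and (C) follows.

Statement (C) covers every stable eastward jet ($Q'\ge0$, and $u_0'\le0$
for $y>0$) with $W>2\ell$, $|u_0'(\ell)|>\beta\ell$, and
$Q(2\ell)\le2Q(\ell)$. One takes $P=\max(2h,Q)$. It also covers the Bickley
jets of Ref.~\cite{UBP10}, although their PV is not monotonic. In units of
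the jet speed and width, they have $u_0=\operatorname{sech}^2y$ and
$Q'=6(u_0-c_1)(u_0-c_2)$. Here $c_j=2N_j^2/[3(N_1^2+N_2^2)]$ are the phase
velocities of the two waves with the wave numbers $N_1>N_2$, and
$\beta=6c_1c_2$.

Let the strip be bounded by the critical layers of the first wave,
$\operatorname{sech}^2\ell=c_1$, where its two vortex chains are formed.
Then $Q$ increases on $[0,\ell]$, and $0\le Q-\beta y<h$ for $y\ge\ell$.
The function $P=\max(h+\beta\ell,\beta y)$ meets the conditions of (C)
provided that $\tanh\ell>6c_2\ell$. In any channel with $W>2\ell$ we then
have
\begin{equation}
A_c=6c_1c_2\ell+2c_1\sqrt{1-c_1}.
\end{equation}
The proviso holds for both pairs recommended in Ref.~\cite{UBP10}. We get
$\ell\approx0.69$ and $A_c\approx0.84$ for $(N_1,N_2)=(5,1)$, and
$\ell\approx0.79$ and $A_c\approx1.02$ for $(7,3)$. For comparison, the
barrier in the $(5,1)$ example of that paper breaks at the wave amplitudes
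$A_1\approx0.242$ and $A_2\approx0.095$. The vorticity of those waves
reaches $(2+6c_1)A_1+(2+6c_2)A_2\approx1.6$ on the axis. The disturbances
that approach our optimum are of a different kind. They consist of a finite
zonal part, which levels the PV in the strip, and an arbitrarily weak wave
train. Their optimality refers to the vorticity, not to the velocity.

In conclusion, we comment on the meaning of these results for experiments.
For the jets in (B), the PV gradient is the only obstacle that withstands
all weak disturbances. There is no conflict with the KAM theory, which
deals with a fixed finite set of frequencies. Our wave train sweeps a whole
range of phase velocities, and its length grows as $1/\varepsilon$. The
theory is inviscid, the train is specially prepared, and the guaranteed
area of the parcel is small. We make no claim about the flux produced by a
random wave field. In a rotating tank, the effect should be looked for in a
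westward jet with a homogenized core, whose circumference is large compared
with its width. An eastward jet such as that of Ref.~\cite{SMS89} is
protected by (\ref{lower}). The wave train should be excited so that its
local phase velocity at the dyed parcel equals the jet velocity there, and
so that the parcel passes the axis at the maximum of the meridional wave
velocity. For a staircase, the required wave numbers, amplitude, and phase
are given by Eqs.~(\ref{ray}), (\ref{amp}), (\ref{a1}), and (\ref{stair}).

\end{document}
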